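# Nematic liquid crystal flow in the half-space: Koch–Tataru data, large data, and exact decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Wang and Wen proved global existence and decay for the nematic liquid crystal flow in $\mathbb R^3_+$ when $(u_0,\nabla d_0)$ is small in $L^3$. We prove global existence when $(u_0,d_0)$ is small only in $BMO^{-1}\times BMO$. We then show that decay needs no smallness. It holds for every global strong solution, and for global weak solutions, constructed here, with arbitrarily large hemisphere-valued data. Finally, we find the leading term at large times of all space-time derivatives. This proves that the rates are optimal and answers a question of Huang, Wang and Wen in the negative.

## 1. Introduction

Let $\Omega=\{x\in\mathbb R^3:x_3>0\}$. With the physical constants set to one, as in [HWW, CW], the system is
$$
u_t-\Delta u+\nabla\pi=-\operatorname{div}F,\quad \operatorname{div}u=0,\quad d_t-\Delta d=g,\quad |d|=1,\qquad u=\partial_3d=0\ \text{ on }\partial\Omega, \tag{1}
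$$
where
$$F=u\otimes u+\nabla d\odot\nabla d,\qquad g=|\nabla d|^2d-u\cdot\nabla d .$$
Write $v=(u,\nabla d)$ and $\tau=d_t+u\cdot\nabla d$. The data have *finite energy* if $u_0\in L^2_\sigma$ and $\nabla d_0\in L^2$. We then put $E_0=\frac12\|v_0\|_2^2$. For integers $m,k\ge0$ and $1\le p\le\infty$, set
$$\mathsf D=\partial_t^m\nabla^k,\qquad \sigma=m+\tfrac k2+\tfrac32\big(1-\tfrac1p\big).$$

### Previous results

Huang, Wang and Wen [HWW] constructed a global strong solution for finite-energy data with $\|v_0\|_3$ small. If $u_0,d_0-e_3\in L^1$, they proved the bound $Ct^{-\sigma}$ for up to one spatial derivative of $u$ and two of $d-e_3$, with $p\le6$ at top order. If also $x_3u_0\in L^1$, their bounds for $u$ gain a factor $t^{-1/2}$ when $p>1$.

The best later result I know is that of Chen and Wang [CW]. Under the same $L^3$ smallness, they extend these upper bounds to all spatial derivatives for $1<p\le\infty$, and to first time derivatives for $1<p<\infty$. They also bound $\nabla u$ and $\nabla^2u$ in $L^1$, without the weighted gain. Both papers ask whether $x_3\nabla d_0\in L^1$ improves the decay of $\nabla d$.

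In the whole space, Wang [W] proved well-posedness for small $BMO^{-1}\times BMO$ data, following Koch and Tataru [KT]. With the no-slip condition on the half-space, the critical results known to me use smaller spaces of Besov or Morrey type, even for Navier–Stokes [CPS, CJ, AF].

For large data, Lin and Wang [LW] constructed weak solutions with hemisphere-valued director in $\mathbb R^3$ and in bounded domains. For Navier–Stokes in the half-space, the large-time velocity profile is due to Fujigaki and Miyakawa [FM].

### Definitions

Let $A$ be the Stokes operator and $\mathbb P$ the Leray projection. Let $G(x,y,t)$ be the kernel of $S(t)=e^{-tA}\mathbb P$. Let $\Gamma$ be the heat kernel of $\mathbb R^3$. The Neumann heat semigroup $H(t)$ has kernel $\Gamma(x-y,t)+\Gamma(x-y^*,t)$, where $y^*=(y_1,y_2,-y_3)$. For a matrix field or matrix measure $f$, put
$$(K(t)f)_i(x)=\int\partial_{y_l}G_{ij}(x,y,t)f_{jl}(y)\,dy .$$
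Thus $K(t)=-S(t)\operatorname{div}$ on Sobolev fields. Write $\mathcal Kf(t)=\int_0^tK(t-s)f(s)\,ds$, and define $\mathcal S$ and $\mathcal H$ in the same way.

A *mild solution with defect $R$* is a pair with $|d|=1$ and
$$u=S(t)u_0+\mathcal K(F+R),\qquad d=H(t)d_0+\mathcal Hg. \tag{2}$$
If $R=0$, it is a *mild solution*. For $\varphi\in C^\infty_{c,\sigma}$ one has $S(t)\varphi=\varphi+\int_0^tS(s)\Delta\varphi\,ds$, so Fubini's theorem turns (2) into the usual weak formulation.

A *global strong solution* is a mild solution with finite-energy data and
$$v\in C([0,\infty);L^2)\cap L^\infty_{\rm loc}((0,\infty);L^6).$$
Such solutions are smooth for $t>0$ by Lemma 5. They include the solutions of [HWW, CW].

Let $[d_0]_{BMO}$ be the $BMO$ seminorm of the even extension of $d_0$. Set
$$\|u_0\|_{BMO^{-1}}=\inf\{[f]_{BMO(\mathbb R^3)}:\ u_0=\operatorname{div}f\text{ in }\Omega\}.$$
For such $u_0$ we define $S(t)u_0=-K(t)f$; Lemma 6 shows that this is consistent. With $Q_r(x)=(B_r(x)\cap\Omega)\times(0,r^2)$ for $x\in\Omega$, the Koch–Tataru norms are
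$$\|v\|_X=\sup_t\sqrt t\,\|v(t)\|_\infty+\sup_{x,r}\Big(r^{-3}\!\int_{Q_r(x)}\!|v|^2\Big)^{1/2},\qquad \|f\|_Y=\sup_t t\|f(t)\|_\infty+\sup_{x,r}r^{-3}\!\int_{Q_r(x)}\!|f| .$$

### New results

**Theorem 1 (Koch–Tataru data).** There are $\delta_0,C_0>0$ with the following property. If $|d_0|=1$ and
$$\delta:=\|u_0\|_{BMO^{-1}}+[d_0]_{BMO}\le\delta_0,$$
then (1) has a global mild solution with $\|v\|_X\le C_0\delta$. It is unique among mild solutions with $\|v\|_X\le C_0\delta_0$. If the data have finite energy, of any size, it is a global strong solution.

**Theorem 2 (large data).** There are absolute constants $C,C_*$ such that the following hold with $T_*=C_*E_0^2$.

(a) Every global strong solution satisfies
$$\|\nabla v(t)\|_2^2\le CE_0/(t-T_*)\qquad(t>T_*). \tag{3}$$

(b) Let $u_0\in L^2_\sigma$, $d_0-e_3\in H^1$ and $|d_0|=1$. There is a global mild solution with defect $R$, where each $R_t$ is a positive semidefinite matrix measure on $\overline\Omega$, such that for a.e. $t$
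$$\tfrac12\|v(t)\|_2^2+\tfrac12\operatorname{tr}R_t(\overline\Omega)+\int_0^t\big(\|\nabla u\|_2^2+\|\tau\|_2^2\big)\le E_0 .$$
For $t>T_*$ the defect vanishes, $(u,d)$ is a smooth solution of (1), and (3) holds.

(c) If $d_0$ takes values in a closed hemisphere, then $R\equiv0$ in (b), so $(u,d)$ is a global weak solution of (1).

Put $U_j(x,t)=\partial_{y_3}G_{\cdot j}(x,0,t)$ for $j=1,2$.

**Theorem 3 (asymptotics without smallness).** Let $(u,d)$ be any global strong solution, or a solution from Theorem 2(b). Assume $u_0,d_0-e_3\in L^1$. Let $m,k\ge0$ and $1\le p\le\infty$, with $(k,p)\ne(0,1)$ in the statements about $u$.

(i) As $t\to\infty$,
$$\|\mathsf D(d-e_3-2M\Gamma)(t)\|_p=o(t^{-\sigma}),\qquad M=\int_\Omega(d_0-e_3)+\int_0^\infty\!\!\int_\Omega|\nabla d|^2d .$$
Moreover $M\cdot e_3=0$.

(ii) If $x_3^au_0\in L^1$ with $0\le a<1$, then $\|\mathsf Du(t)\|_p=o(t^{-\sigma-a/2})$.

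(iii) If $x_3u_0\in L^1$, then
$$\|\mathsf D(u-b_1U_1-b_2U_2)(t)\|_p=o(t^{-\sigma-1/2}),\qquad b_j=\int_\Omega x_3u_{0,j}+\int_0^\infty\!\!\int_{\overline\Omega}(F+R)_{j3}.$$

(iv) For the finite-energy solutions of Theorem 1, both $\|\mathsf Du(t)\|_p$ and $\|\mathsf D(d-e_3)(t)\|_p$ are at most $Ct^{-\sigma}$ for all $t>0$.

**Corollary 4 (optimality).** If $M\neq0$, then $t^\sigma\|\mathsf D(d-e_3)(t)\|_p$ has a positive limit. If $b\ne0$ in (iii), so does $t^{\sigma+1/2}\|\mathsf Du(t)\|_p$. Both occur for arbitrarily small data with $u_0,d_0-e_3\in C_c^\infty(\Omega)$. In particular, $x_3\nabla d_0\in L^1$ does not improve the decay of $\nabla d$.

Since $\delta\le C\|v_0\|_3$, Theorem 1 covers data that are small in $L^3$. It also covers
$$u_0=(\partial_3\theta,0,-\partial_1\theta),\qquad d_0=(\sin\theta,0,\cos\theta),\qquad\theta\in C_c^\infty(\Omega), \tag{4}$$
whenever $\|\theta\|_\infty$ is small, however large $\|\nabla\theta\|_3$ is. For $d\equiv e_3$ it is the Koch–Tataru theorem for the no-slip half-space, which to my knowledge is new as well.

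The case $(k,p)=(0,1)$ is excluded for $u$ because even the Stokes flow does not preserve $L^1$ [DHP]; see also [LWX]. Without the hemisphere condition, I do not prove that $R=0$ before $T_*$. That is the open weak existence problem in three dimensions.

## 2. Linear facts and smoothing

We use the following results of Kang, Lai, Lai and Tsai [KLLT, §1.2]. The tensor $G$ is smooth up to the boundary and satisfies $G_{ij}(x,y,t)=G_{ji}(y,x,t)$. In each space variable it is divergence free and vanishes on $\partial\Omega$. It scales as $G(\lambda x,\lambda y,\lambda^2t)=\lambda^{-3}G(x,y,t)$. Their Theorem 1.5 implies
$$|\partial_t^m\nabla_x^k\nabla_y^lG|\le \frac{Ct^{-m}}{(\sqrt t+|x-y|)^{3+k+l}}+\frac{Ct^{-m}}{(\sqrt t+|x-y^*|)^{3}(\sqrt t+x_3)^{k}(\sqrt t+y_3)^{l}}. \tag{5}$$

By Young's inequality, for $1\le q<p\le\infty$,
$$\|S(t)f\|_p+\sqrt t\,\|\nabla S(t)f\|_p+\sqrt t\,\|K(t)f\|_p\le Ct^{-\frac32(\frac1q-\frac1p)}\|f\|_q. \tag{6}$$
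Finite measures are allowed when $q=1$. The spectral theorem gives (6) for $p=q=2$. Also,
$$\sup_{y\in\overline\Omega,\ 1/2\le t\le1}\|\partial_t^m\nabla_x^k\nabla_y^lG(\cdot,y,t)\|_p<\infty\qquad\text{if }(k,p)\ne(0,1). \tag{7}$$
To see this for $p=1$, integrate the last term of (5) in $x_1,x_2$. The result is at most $C(1+x_3)^{-1-k}$. In particular, $\|\nabla S(t)f\|_1\le Ct^{-1/2}\|f\|_1$. The analogues of (6) and (7) for $H$ hold with no excluded case.

We also need maximal regularity. Let $1<q<\infty$ and $T<\infty$, and let $f\in W^{k,q}(\Omega\times(0,T))$ vanish near $t=0$. Here time and space derivatives count equally. The following hold, with the corresponding norm bounds.

* **(L1)** If $z$ solves the Stokes problem, or the Dirichlet or Neumann heat problem, with force $f$ and zero initial data, then $z,\nabla z,\nabla^2z,z_t\in W^{k,q}$.
* **(L2)** If $z=\mathcal Kf$ or $z=\nabla\mathcal Hf$, then $z,\nabla z\in W^{k,q}$.

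For $k=0$, see [GS] and [KS]. For $k\ge1$, apply the case $k=0$ to $\partial_t^jf$ for $j\le k$. Then use the stationary estimate [Ga, §IV.3]
$$\|z\|_{W^{i+2,q}(\Omega)}\le C\big(\|f-z_t\|_{W^{i,q}(\Omega)}+\|z\|_q\big).$$
Downward induction on $j$ gives $\partial_t^jz\in L^q_tW_x^{k+2-j,q}$. This proves (L1), and hence (L2) for $\nabla\mathcal H$. For $\mathcal K$, apply (L1) to $\operatorname{div}f$. This bounds every required derivative except $\partial_t^k\nabla z=\nabla\mathcal K\partial_t^kf$, which the case $k=0$ covers.

**Lemma 5.** Let $(u,d)$ satisfy (2), with $R=0$ on a bounded open interval $I$. Suppose $N=\sup_I\|v\|_2<\infty$, and either $\sup_I\|v\|_6\le\Lambda$ or $\sup_I\|v\|_\infty\le\Lambda$. Then, for all $k$ and $I'\Subset I$,
$$\|v\|_{H^k(\Omega\times I')}\le CN,\qquad\|(F,g)\|_{W^{k,1}(\Omega\times I')}\le CN^2,\qquad C=C(k,\Lambda,I,I').$$

*Proof.* By the semigroup property, (2) can be restarted at any time in $I$. Estimate (6) upgrades an $L^6$ bound to $L^{12}$ and then to $L^\infty$; the time singularities are $(t-s)^{-7/8}$ and $(t-s)^{-3/4}$. So $\|v\|_\infty\le C$ on compact subintervals.

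Write $f\in\mathcal A_k$ if $\|f\|_{W^{k,q}(\Omega\times I')}\le CN^{2/q}$ for all $2\le q<\infty$ and $I'\Subset I$, with $C$ depending only on $k,q,\Lambda,I,I'$. Then $v\in\mathcal A_0$ by interpolation. Hölder's inequality shows that $\mathcal A_k$ is closed under products.

Suppose $v\in\mathcal A_k$. Then $F\in\mathcal A_k$ and $g\in\mathcal A_0$. If $g\in\mathcal A_{j-1}$ with $j\le k$, then $d_t=\Delta d+g\in\mathcal A_{j-1}$, and so $g\in\mathcal A_j$. Hence $g\in\mathcal A_k$.

For $\zeta\in C_c^\infty(I)$ we have
$$\zeta u=\mathcal K(\zeta F)+\mathcal S(\zeta'u),\qquad \zeta\partial_jd=\partial_j\mathcal H(\zeta g)+\mathcal H_j(\zeta'\partial_jd).$$
Here $\mathcal H_1=\mathcal H_2=\mathcal H$, and $\mathcal H_3$ is the Dirichlet version. By (L1) and (L2), $\nabla v\in\mathcal A_k$. Therefore $\nabla F,\nabla g\in\mathcal A_k$. Since $\mathcal K=-\mathcal S\operatorname{div}$ and $\partial_j\mathcal H=\mathcal H_j\partial_j$, (L1) now gives $v_t\in\mathcal A_k$. Thus $v\in\mathcal A_{k+1}$.

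Taking $q=2$ proves the first bound. Every derivative of $F$ or $g$ is a sum of products of two elements of $\mathcal A_0$, which proves the second. ∎

## 3. Proof of Theorem 1

We follow the scheme of [KT, W]. The boundary causes two difficulties. The kernel decays only like $|x-y|^{-3}$ along $\partial\Omega$, and $\mathbb P$ does not commute with derivatives. Estimate (8) handles the first and identity (11) the second.

Put
$$\kappa_t(x,y)=(\sqrt t+|x-y|)^{-4}+(\sqrt t+|x-y^*|)^{-3}(\sqrt t+y_3)^{-1}.$$
The kernels of $K(t)$, $\nabla H(t)$ and $t^{-1/2}H(t)$ are bounded by $C\kappa_t$. We claim
$$\int_\Omega\kappa_t(x,y)\big(1+|x-y|/\sqrt t\big)^{1/2}dy\le Ct^{-1/2}. \tag{8}$$
By scaling, take $t=1$. The first term of $\kappa_1$ is clear. For the second, the shell $1+|x-y^*|\sim2^j$ contributes at most $C2^{-3j}2^{j/2}2^{2j}(1+j)$, which is summable.

If $t/2\le s\le t$ and $|y-z|\le\sqrt t$, then $\kappa_s(x,y)\le C\kappa_t(x,z)$. Averaging in $z$ gives, for such $s$,
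$$\int_\Omega\kappa_s(x,y)|f(y)|\,dy\le C\int_\Omega\kappa_t(x,z)\Big(t^{-3/2}\int_{B_{\sqrt t}(z)\cap\Omega}|f|\Big)dz. \tag{9}$$

**Lemma 6.** For $f\in BMO$, the field $K(t)f$ depends only on $\operatorname{div}f|_\Omega$. It equals $-S(t)\operatorname{div}f$ if $\operatorname{div}f\in L^2(\Omega)$. Moreover $\|K(t)f\|_X\le C[f]_{BMO}$.

*Proof.* Normalize $[f]_{BMO}\le1$, and write $f_B$ for the mean over $B$. The mean of $|f-f_{B_{\sqrt t}(x)}|$ over $B_{\sqrt t}(z)$ is at most $C\log(2+|x-z|/\sqrt t)$. By (8) and (9), the integral defining $K(t)f$ converges absolutely, and
$$|K(t)(f-f_{B_{\sqrt t}(x)})(x)|\le Ct^{-1/2}.$$

Fix $x,t$, and cut off $G(x,\cdot,t)$ at $|y|\sim\rho$ and at $y_3\sim h$. This produces a test field in $C_c^\infty(\Omega)$. Pair its gradient with $f$. By (5) and $|G|\le Cy_3$, the terms containing derivatives of the cutoffs are bounded by
$$C\rho^{-4}\int_{B_{2\rho}}|f|+C\int_{B_{2\rho}\cap\{0<y_3<2h\}}|f|.$$
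Letting $h\to0$ and then $\rho\to\infty$ proves the first two assertions. In particular $K(t)$ annihilates constants, so $\|K(t)f\|_\infty\le Ct^{-1/2}$.

Now fix $Q_r(x_0)$. Write $f-f_{B_{3r}(x_0)}=f_1+f_2$, where $f_1$ is the part in $B_{3r}(x_0)$. Since $\|\nabla\phi\|_2=\|A^{1/2}\phi\|_2$, there is $a\in L^2_\sigma$ with $\|a\|_2\le\|f_1\|_2$ and $K(t)f_1=A^{1/2}e^{-tA}a$. The spectral theorem and the John–Nirenberg inequality give
$$\int_0^\infty\|K(t)f_1\|_2^2\,dt\le\tfrac12\|f_1\|_2^2\le Cr^3.$$
For $f_2$ and $(x,t)\in Q_r(x_0)$, only points with $|z-x|\ge r$ contribute to (9). At those points the inner mean is at most $C(|x-z|/\sqrt t)^{1/4}$. By (8),
$$|K(t)f_2(x)|\le Ct^{-1/2}(\sqrt t/r)^{1/4}.$$
The square of this has integral at most $Cr^3$ over $Q_r(x_0)$. ∎

**Lemma 7.** $\|\mathcal Kf\|_X+\|\nabla\mathcal Hf\|_X+\|\mathcal Hf\|_{L^\infty}\le C\|f\|_Y$.

*Proof.* Let $\|f\|_Y\le1$ and put $J(x,t)=\int_0^t\int_\Omega\kappa_{t-s}(x,y)|f(y,s)|\,dy\,ds$. For $s<t/2$ use (9) and the integral part of the $Y$ norm. For $s>t/2$ use $|f|\le2/t$. With (8), this gives
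$$J\le Ct^{-1/2};\qquad J\le Cr^{-1/2}t^{-1/4}\ \text{ if }t\le r^2\text{ and }f=0\text{ on }B_{2r}(x)\times(0,t). \tag{10}$$
The first bound proves all the supremum estimates. The second controls the contribution to $L^2(Q_r(x_0))$ of the part of $f$ outside $B_{3r}(x_0)$.

It remains to treat $f$ supported in $B_{3r}(x_0)\times(0,T)$, where $T=r^2$. We may also assume that $f$ vanishes near $t=0$. The general case then follows from (10), dominated convergence and Fatou's lemma. In the rest of the proof, $\|\cdot\|$ is the norm of $L^2(\Omega\times(0,T))$.

Let $W=\mathcal Hf$, taken componentwise. The energy identity for the heat equation gives
$$\|\nabla W\|^2\le\|W\|_{L^\infty}\|f\|_{L^1}\le Cr^3.$$
It now suffices to show $\|\mathcal Kf\|\le C\|\nabla W\|$.

For $h\in C_c^\infty(\Omega\times(0,T))$ put $\phi(s)=\int_s^TS(t-s)h(t)\,dt$. Then $\phi$ vanishes at $s=T$ and on $\partial\Omega$. The spectral theorem and the half-space estimate $\|\nabla^2\phi\|_2\le C\|A\phi\|_2$ give $\|\phi_s\|+\|\nabla^2\phi\|\le C\|h\|$, with $C$ independent of $T$. Integrating by parts,
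$$\int_0^T\langle\mathcal Kf,h\rangle=\int_0^T\langle W_s-\Delta W,\nabla\phi\rangle=\int_0^T\big(\langle\operatorname{div}W,\phi_s\rangle+\langle\nabla W,\nabla^2\phi\rangle\big). \tag{11}$$
There are no boundary terms, because $W(0)=0$, $\phi(T)=0$, and both $\phi_s$ and $\partial_3W$ vanish on $\partial\Omega$. The right side is at most $C\|\nabla W\|\|h\|$. ∎

**Existence and uniqueness.** The Carleson characterization of $BMO$, applied to the even extension, gives $\|\nabla H(t)d_0\|_X\le C[d_0]_{BMO}$. For $\rho\le1$, consider the complete metric space
$$\{(u,d):\|v\|_X\le\rho,\ \|d\|_{L^\infty}\le2\},\qquad \operatorname{dist}=\|v-\tilde v\|_X+\|d-\tilde d\|_{L^\infty}.$$
On this space, $(F,g)$ has $Y$ norm at most $C\rho^2$ and Lipschitz constant at most $C\rho$. Fix $C_0$ large and then $\delta_0$ small. By Lemmas 6 and 7, the right side of (2) with $R=0$ is a contraction of the space whenever $C_0\delta\le\rho\le C_0\delta_0$.

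**The constraint.** For the fixed point, $\psi=|d|^2-1$ is bounded, $\nabla\psi\in X$, and
$$\psi_t-\Delta\psi=2|\nabla d|^2\psi-u\cdot\nabla\psi$$
with the Neumann condition. Since $g\in Y$,
$$\int|\mathcal Hg(t)|e^{-|x|}\le C\int_0^t\!\!\int|g|e^{-|x|}\to0\qquad(t\to0).$$
Hence $\psi(t)\to0$ in $L^1_{\rm loc}$, and Duhamel's formula holds for $\psi$ with zero data. Lemma 7 gives
$$\|\psi\|_{L^\infty}+\|\nabla\psi\|_X\le C\delta\big(\|\psi\|_{L^\infty}+\|\nabla\psi\|_X\big).$$
So $\psi=0$ if $\delta_0$ is small.

**Finite energy.** The Picard iterates, started from $(0,e_3)$, satisfy
$$\|v^{j+1}(t)\|_2\le\|v_0\|_2+C\delta\int_0^t(t-s)^{-1/2}s^{-1/2}\|v^j(s)\|_2\,ds.$$
Thus $\sup_t\|v(t)\|_2\le2\|v_0\|_2$, and Lemma 5 gives smoothness for $t>0$.

For continuity at zero, let $\ell=\limsup_{t\to0}\|v(t)-v_0\|_2$. For every $n$,
$$\sqrt s\,\big\||v(s)|^2\big\|_2\le C\delta\|v(s)-v_0\|_2+n\sqrt s\,\|v(s)\|_2+C\delta\|v_01_{|v_0|>n}\|_2 .$$
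Insert this in (2), let $t\to0$, and then let $n\to\infty$. We get $\ell\le C\delta\ell$, so $\ell=0$. ∎

## 4. Proof of Theorem 2

We adapt Leray's eventual regularity argument [Le]. Smallness of $\|v\|_2\|\nabla v\|_2$ is a known regularity condition for this system [Li]. The obstacle is that the energy law controls $\tau$, not $\nabla^2d$. We overcome it with a global form of the monotonicity formula of [LW].

### Approximation

We use the Ginzburg–Landau scheme of [LL] with a spectral cutoff. For $\varepsilon>0$ put $P_\varepsilon=1_{[0,1/\varepsilon]}(A)\mathbb P$ and $V=\varepsilon^{-2}(1-|d|^2)$. Solve
$$u_t+Au+P_\varepsilon\operatorname{div}F=0,\qquad d_t+u\cdot\nabla d=\tau=\Delta d+Vd,\qquad\partial_3d|_{\partial\Omega}=0, \tag{12}$$
with data $(P_\varepsilon u_0,d_0)$.

The range of $P_\varepsilon$ embeds in every $H^k$. By duality, $P_\varepsilon\operatorname{div}$ is bounded from $L^1$ to that range. So (12) is a semilinear parabolic equation for $(u,d-e_3)$, with a continuous polynomial nonlinearity from $\operatorname{Ran}P_\varepsilon\times H^1$ to $\operatorname{Ran}P_\varepsilon\times L^2$. By [He, Ch. 3] and elliptic regularity, it has a local solution, smooth for $t>0$ with values in every $H^k$. The maximum principle gives $|d|\le1$, and it preserves the condition $d\cdot\nu\ge0$ for any fixed vector $\nu$.

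Set
$$\mu=\tfrac12|\nabla d|^2+\tfrac{\varepsilon^2}4V^2,\qquad\mathcal E=\tfrac12\|u\|_2^2+\int_\Omega\mu,\qquad\mathcal D=\|\nabla u\|_2^2+\|\tau\|_2^2 .$$
Direct computation gives
$$\operatorname{div}(\nabla d\odot\nabla d-\mu I)=\tau\cdot\nabla d,\qquad\mathcal E'=-\mathcal D,\qquad\mathcal E(0)\le E_0, \tag{13}$$
where $(\tau\cdot\nabla d)_j=\tau\cdot\partial_jd$. Also $\|d_t\|_2\le\|\tau\|_2+C_\varepsilon E_0$. Hence $\|u\|_2+\|d-e_3\|_{H^1}$ stays bounded on finite intervals, and the solution is global.

We also allow $\varepsilon=0$. In that case $(u,d)$ denotes a global strong solution of (1), $P_0=\mathbb P$ and $V=|\nabla d|^2$. Then (12) and (13) still hold.

**Lemma 8.** Let $\varepsilon\ge0$ and $\Psi=(\mathcal E+\varepsilon)\mathcal D$. There are absolute constants $\eta,C,C_1>0$ such that, at every positive time with $\Psi\le\eta$,
$$\|\nabla^2d\|_2+\|V\|_2\le C\|\tau\|_2,\qquad\mathcal D'\le C_1\mathcal D^3.$$

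*Proof. Step 1: small oscillation.* Extend $d$ evenly to $\mathbb R^3$. Test the first identity in (13) with
$$\xi=\frac{x-x_0}{\max(|x-x_0|,r)} .$$
This is allowed because the stress and $\tau\cdot\nabla d$ are integrable. In $B_r(x_0)$,
$$(\mu I-\nabla d\odot\nabla d):\nabla\xi=(3\mu-|\nabla d|^2)/r\ge\mu/r.$$
Outside the ball, the same expression equals $(2\mu-|\nabla d|^2+|\xi\cdot\nabla d|^2)/|x-x_0|\ge0$. Therefore
$$\frac1r\int_{B_r(x_0)}\mu\le\int_{\mathbb R^3}|\tau||\nabla d|\le C\Psi^{1/2}. \tag{14}$$
By Poincaré's inequality, $[d]_{BMO}\le C\Psi^{1/4}$.

We now use Hedberg's interpolation argument. Let $\mathfrak M$ be the Hardy–Littlewood maximal function. From $\nabla d=\nabla e^{s\Delta}d-\int_0^s\nabla e^{s'\Delta}\Delta d\,ds'$ we get
$$|\nabla d|\le Cs^{-1/2}[d]_{BMO}+Cs^{1/2}\,\mathfrak M(\Delta d).$$
Optimizing in $s$ at each point and applying the maximal theorem gives
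$$\|\nabla d\|_4^2\le C\Psi^{1/4}\|\Delta d\|_2. \tag{15}$$

*Step 2: $|d|\ge\frac12$.* Only $\varepsilon>0$ needs proof. Put $\tilde d(x)=d(x_0+\varepsilon x)$. By (14) and $\varepsilon\|\tau\|_2^2\le\Psi\le1$, the $L^2(B_1)$ norms of $\nabla\tilde d$, $1-|\tilde d|^2$ and $\Delta\tilde d$ are at most $C\Psi^{1/4}$. The interior $H^2$ estimate then gives $\operatorname{osc}_{B_{1/2}}\tilde d\le C\Psi^{1/4}$. Hence $1-|d(x_0)|^2\le C\Psi^{1/4}$, which suffices for small $\eta$.

*Step 3: coercivity.* We have $d\cdot\nabla d=-\frac{\varepsilon^2}2\nabla V$. Expanding $|\tau|^2$ and integrating by parts,
$$\|\tau\|_2^2\ge\|\Delta d\|_2^2+\|Vd\|_2^2-2\int V|\nabla d|^2\ge\|\Delta d\|_2^2+\tfrac14\|V\|_2^2-C\eta^{1/4}\|V\|_2\|\Delta d\|_2 ,$$
by (15) and Step 2. Since $\|\nabla^2d\|_2=\|\Delta d\|_2$, the first assertion follows for small $\eta$.

*Step 4: the differential inequality.* Let $D_t=\partial_t+u\cdot\nabla$ and put
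$$q_i=D_t\partial_id=\partial_i\tau-\partial_iu\cdot\nabla d.$$
Then $q_3=0$ on $\partial\Omega$, and
$$D_t\tau=\partial_iq_i-\partial_iu\cdot\nabla\partial_id+V\tau+(D_tV)d .$$
The product $(D_tV)\,d\cdot\tau$ equals $-2\varepsilon^{-2}(d\cdot\tau)^2$ if $\varepsilon>0$, and it vanishes if $\varepsilon=0$.

Test this equation with $\tau$, and test the velocity equation with $Au$, using (13). With $Z=(\nabla u,\tau)$ and $\mathcal Q=\|Au\|_2^2+\|\nabla\tau\|_2^2$, we get
$$\tfrac12\mathcal D'+\mathcal Q\le C\mathcal Q^{1/2}\|v\|_6\|Z\|_3+C\big(\|\nabla^2d\|_2+\|V\|_2\big)\|Z\|_4^2 .$$
Here $\|Z\|_2=\mathcal D^{1/2}$ and $\|Z\|_6\le C\mathcal Q^{1/2}$. Step 3 gives $\|v\|_6\le C\mathcal D^{1/2}$. By interpolation, the right side is at most $C\mathcal D^{3/4}\mathcal Q^{3/4}\le\mathcal Q+C\mathcal D^3$. ∎

### Proof of (a)

Decrease $\eta$ so that $C_1\eta\le\frac12$. Whenever $\Psi\le\eta$,
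$$\Psi'\le-\mathcal D^2+C_1\Psi\mathcal D^2\le-\tfrac12\mathcal D^2 .$$
By (13), $\int_0^\infty\Psi\,dt\le\frac12(E_0+\varepsilon)^2$. So $\Psi<\eta$ at some time before $T_\varepsilon=(E_0+\varepsilon)^2/\eta$, and it stays below $\eta$ afterwards. (The case $E_0=\varepsilon=0$ is trivial.)

For $t\ge T_\varepsilon$, the function $\mathcal De^{2C_1\Psi}$ is therefore nonincreasing. Thus $\mathcal D(t)\le3\mathcal D(s)$ for $T_\varepsilon\le s\le t$. Integrating in $s$ and using Lemma 8,
$$\|\nabla v(t)\|_2^2\le C\mathcal D(t)\le CE_0/(t-T_\varepsilon). \tag{16}$$
The case $\varepsilon=0$ is (a), with $C_*=1/\eta$.

### Proof of (b)

Denote the solutions of (12) by $(u^\varepsilon,d^\varepsilon)$. By (13), $d^\varepsilon_t$ is bounded in $L^2_t(L^2+L^{3/2})$. Also $u^\varepsilon_t$ is bounded in the dual of $\operatorname{dom}A^2\subset H^4$, uniformly in time. By the Arzelà–Ascoli and Aubin–Lions arguments, along a subsequence:

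* $v^\varepsilon(t)\rightharpoonup v(t)$ in $L^2$ and $d^\varepsilon(t)\to d(t)$ in $L^2_{\rm loc}$, for every $t$;
* $u^\varepsilon\to u$ in $L^2_{\rm loc}(\overline\Omega\times[0,\infty))$;
* $\tau^\varepsilon\rightharpoonup\tau=d_t+u\cdot\nabla d$ in $L^2_{t,x}$;
* $F^\varepsilon\to F+R$ weak-* in the dual of $L^1(0,\infty;C_0(\overline\Omega))$.

Here $R\ge0$ is the weak-* limit of $\nabla(d^\varepsilon-d)\odot\nabla(d^\varepsilon-d)$. The energy bound gives $|d|=1$. Lower semicontinuity gives the energy inequality, and $\|v(t)\|_2^2\le2E_0$ for every $t$.

For $\phi\in\operatorname{dom}A^2$,
$$\langle u^\varepsilon(t),\phi\rangle=\langle u_0,e^{-tA}P_\varepsilon\phi\rangle+\int_0^t\langle F^\varepsilon(s),\nabla e^{-(t-s)A}P_\varepsilon\phi\rangle\,ds .$$
The test gradients converge in $C([0,t];C_0(\overline\Omega))$, so we may pass to the limit. Then take $\phi=S(h)\psi$ with $\psi\in C_c^\infty$, and let $h\to0$. The bound $\|\nabla S(s)\psi\|_\infty\le Cs^{-3/4}\|\psi\|_6$ justifies this limit. We obtain the first equation of (2).

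For the second equation we use Chen's cross-product argument [Ch]. For $\phi\in C_c^\infty(\overline\Omega\times(0,\infty))$, the identity
$$\iint(d^\varepsilon\times\tau^\varepsilon)\cdot\phi=-\iint(d^\varepsilon\times\partial_id^\varepsilon)\cdot\partial_i\phi$$
passes to the limit. By density we may take $\phi=d\times\psi$ in the limit identity, with $\psi$ a test field of the same kind. Since $|d|=1$ and $\tau\cdot d=0$, this gives
$$\iint\tau\cdot\psi=\iint\big(|\nabla d|^2d\cdot\psi-\nabla d:\nabla\psi\big).$$
So the even extension of $d$ is a bounded solution of $d_t-\Delta d=g$, with $g\in L^\infty_tL^1_x$ and initial value $d_0$. This is the second equation of (2).

For $t>T_*$, estimate (16) gives (3). By Rellich's theorem it also gives $\nabla d^\varepsilon(t)\to\nabla d(t)$ in $L^2_{\rm loc}(\overline\Omega)$. Hence $R=0$ for $t>T_*$, and Lemma 5 gives smoothness there.

### Proof of (c)

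We use the compactness theorem of Lin and Wang [LW, §6]:

> Let $\varepsilon\to0$, and let $d^\varepsilon$ be maps on a ball of $\mathbb R^3$ with $|d^\varepsilon|\le1$ and $d^\varepsilon\cdot\nu\ge0$ for a fixed unit vector $\nu$. Suppose their Ginzburg–Landau energies are bounded, and $\Delta d^\varepsilon+\varepsilon^{-2}(1-|d^\varepsilon|^2)d^\varepsilon$ is bounded in $L^2$. Then $(d^\varepsilon)$ is precompact in $H^1_{\rm loc}$.

Apply it to the even extensions. For every ball $B\subset\mathbb R^3$, every $n$ and every $t>0$,
$$1_{\{\|\tau^\varepsilon(t)\|_2\le n\}}\int_B|\nabla(d^\varepsilon-d)(t)|^2\to0 .$$
The integrals are bounded by $CE_0$, and the set of times with $\|\tau^\varepsilon\|_2>n$ has measure at most $E_0/n^2$. Integrate over a finite time interval, let $\varepsilon\to0$, and then let $n\to\infty$. We get $\nabla d^\varepsilon\to\nabla d$ in $L^2_{\rm loc}(\overline\Omega\times[0,\infty))$. Hence $R\equiv0$. ∎

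## 5. Proof of Theorem 3

Put $Y(t)=\|v(t)\|_2$, which is bounded by $\|v_0\|_2$. By Theorem 2 there is $T$ such that
$$R_t=0,\qquad\|v(t)\|_6\le Ct^{-1/3}\qquad(t>T). \tag{17}$$
For the solutions of Theorem 1 we can take $T=0$, by interpolation between $L^2$ and $L^\infty$.

**Step 1: energy decay.** In (2), use (6) with $q=1$ for $s<t/2$ and with $q=3/2$ for $s>t/2$. For $t>\max(1,2T)$ this gives
$$Y(t)\le Ct^{-3/4}\|(u_0,d_0-e_3)\|_1+Ct^{-5/4}\int_0^{t/2}\big(Y^2+|R_s|(\overline\Omega)\big)ds+Ct^{-1/12}\sup_{[t/2,t]}Y. \tag{18}$$
Suppose $Y\le C(1+t)^{-\alpha}$ with $0\le\alpha\le\frac23$. The middle term is then at most $Ct^{-1/4-2\min(\alpha,1/4)}$. So $Y\le C(1+t)^{-\alpha-1/12}$. Nine iterations starting from $\alpha=0$ give
$$Y(t)\le C(1+t)^{-3/4}. \tag{19}$$
Thus $F+R$ and $g$ have finite total mass on $\overline\Omega\times(0,\infty)$. Also $\int_\Omega u\cdot\nabla d=0$, because $u\in L^2_\sigma$. Hence $M=\int(d_0-e_3)+\iint g$.

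**Rescaling.** Put $t=\lambda^2$ and $f^\lambda(x,s)=\lambda^3f(\lambda x,\lambda^2s)$. Then
$$t^\sigma\|\mathsf Df(t)\|_p=\|\mathsf Df^\lambda(1)\|_p,\qquad\Gamma^\lambda=\Gamma,\qquad\lambda U_j^\lambda=U_j .$$
Fix a smooth $\chi$ with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. Put $\chi_\lambda(s)=\chi(s/\lambda^2)$. We split each Duhamel integral using $\chi_\lambda$ and $1-\chi_\lambda$.

**Step 2: late times are negligible.** Let $\lambda^2>8T$. The pair $(\lambda u,d)(\lambda x,\lambda^2s)$ solves (1) for $s\in I=(\frac18,3)$. Denote its associated quantities by $v_\lambda,F_\lambda,g_\lambda$.

By (19), $\|v_\lambda\|_2^2\le C\lambda^{-1}(1+\lambda)^{-3}$ on $I$. By (17), $\|v_\lambda\|_6\le C$ on $I$ if $\lambda\ge1$. For the solutions of Theorem 1, $\|v_\lambda\|_\infty\le C$ on $I$ for every $\lambda>0$. In either case Lemma 5 applies. If $\Phi$ is $\lambda^3(1-\chi)F_\lambda$ or $\lambda^3(1-\chi)g_\lambda$, it gives
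$$\|\Phi\|_{W^{j,1}(\Omega\times(0,2))}\le C_j\gamma\quad\text{for all }j,\qquad\gamma=\lambda^2(1+\lambda)^{-3}.$$
The late parts of the two Duhamel integrals are
$$\lambda\big(\mathcal K((1-\chi_\lambda)F)\big)^\lambda=\mathcal K\Phi,\qquad\big(\mathcal H((1-\chi_\lambda)g)\big)^\lambda=\mathcal H\Phi,$$
with the respective choices of $\Phi$. Let $z$ be either of them. We claim
$$\|\mathsf Dz(1)\|_p\le C\gamma. \tag{20}$$
For $p>1$ this follows from Sobolev embedding and (L1).

For $p=1$, call a function *good* if it and all its derivatives in $x_1,x_2,s$ are $O(\gamma)$ in $L^1(\Omega)$ at $s=1$. These derivatives commute with $\mathcal K$ and $\mathcal H$. Recall that $\|H(s)\|_{L^1\to L^1}\le1$ and $\|\nabla S(s)\|_{L^1\to L^1}\le Cs^{-1/2}$. Hence $\mathcal H\Phi$ and $\nabla\mathcal K\Phi=-\nabla\mathcal S\operatorname{div}\Phi$ are good.

Let $\omega$ be $\mathcal H\Phi$ or $\operatorname{curl}\mathcal K\Phi$. It solves
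$$\partial_3^2\omega=(\partial_s-\partial_1^2-\partial_2^2)\omega+f,$$
where $f=-\Phi$ or $f=\operatorname{curl}\operatorname{div}\Phi$. By induction, all even normal derivatives of $\omega$ are good. So are the odd ones, by the inequality $\|\phi'\|_{L^1(0,\infty)}\le C(\|\phi\|_1+\|\phi''\|_1)$. This proves (20) for $\mathcal H\Phi$.

For $z=\mathcal K\Phi$ and $\omega=\operatorname{curl}z$,
$$\partial_3z=(\omega_2+\partial_1z_3,\ \partial_2z_3-\omega_1,\ -\partial_1z_1-\partial_2z_2).$$
Induction on $j$ shows that every $\partial_3^j\nabla z$ is good. This completes the proof of (20).

**Step 3: early times give the profile.** By scaling,
$$\lambda\,\mathsf D\big(\mathcal K(\chi_\lambda(F+R))\big)^\lambda(1)=\int_0^\infty\!\chi_\lambda(s)\int_{\overline\Omega}(\mathsf D\partial_{y_l}G_{\cdot j})\Big(\cdot,\frac y\lambda,1-\frac s{\lambda^2}\Big)(F+R)_{jl}(dy,s)\,ds. \tag{21}$$
By (7), the kernel is a bounded Lipschitz function on $\overline\Omega\times[\frac12,1]$ with values in $L^p$. By dominated convergence, (21) tends in $L^p$ to
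$$\mathsf D\partial_{y_l}G_{\cdot j}(\cdot,0,1)\iint(F+R)_{jl}.$$
Since $G$ vanishes for $y_3=0$ and is divergence free in $y$, only the terms with $l=3$ and $j=1,2$ remain. Together with (20), this proves
$$\lambda\,\mathsf D\big(u-S(\cdot)u_0\big)^\lambda(1)\to\sum_{j=1}^2\mathsf DU_j(1)\iint(F+R)_{j3}\quad\text{in }L^p. \tag{22}$$

The same argument applies to $H(t)(d_0-e_3)+\mathcal Hg$. The Neumann kernel at $y=0$ is $2\Gamma$, so
$$\mathsf D(d-e_3)^\lambda(1)\to2M\,\mathsf D\Gamma(1)\quad\text{in }L^p .$$
In particular $\int(d-e_3)\to M$ and $\|d-e_3\|_2\to0$. The identity $(d-e_3)\cdot e_3=-\frac12|d-e_3|^2$ then gives $M\cdot e_3=0$. This proves (i).

**Step 4: the linear velocity.** We have
$$\mathsf D(S(\cdot)u_0)^\lambda(1)=\int_\Omega\mathsf DG(\cdot,y/\lambda,1)\,u_0(y)\,dy .$$
By (7) and the boundary condition, $\|\mathsf DG(\cdot,y/\lambda,1)\|_p\le C\min(1,y_3/\lambda)$. So for $0\le a\le1$, the kernel multiplied by $\lambda^a$ has $L^p$ norm at most $Cy_3^a$.

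As $\lambda\to\infty$, this rescaled kernel tends to $0$ if $a<1$, and to $y_3\,\mathsf D\partial_{y_3}G(\cdot,0,1)$ if $a=1$. Dominated convergence and (22) prove (ii) and (iii).

**Step 5: all positive times.** For the solutions of Theorem 1, (20) holds for every $\lambda>0$. By (7) and (19), the $L^p$ norm of (21) is at most $C\min(1,\lambda^2)$. The same bound holds for the early part of $\mathcal Hg$. The rescaled linear terms are bounded by $C\|(u_0,d_0-e_3)\|_1$. Finally, $\gamma+\min(1,\lambda^2)\le C\min(1,\lambda)$. Hence $\mathsf Du^\lambda(1)$ and $\mathsf D(d-e_3)^\lambda(1)$ are bounded in $L^p$ uniformly in $\lambda$. This is (iv). ∎

## 6. Proof of Corollary 4

By Theorem 3, the two limits are $2|M|\,\|\mathsf D\Gamma(1)\|_p$ and $\|\mathsf DU(1)\|_p$, where $U=b_1U_1+b_2U_2$. The first is positive if $M\neq0$.

Suppose $\mathsf DU(1)=0$. Since $\partial_t^mU(1)\in L^2$, it must vanish, and scaling gives $\partial_t^mU\equiv0$. As $\|U(t)\|_2\to0$, it follows that $U\equiv0$.

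Write $b=(b_1,b_2,0)$. For $\phi\in\operatorname{dom}A$, the symmetry of $G$ gives
$$b\cdot\partial_3(e^{-tA}\phi)(0)=\langle U(t),\phi\rangle=0 .$$
Translating tangentially and letting $t\to0$, we find $b\cdot\partial_3\phi=0$ on $\partial\Omega$. Now take
$$\phi=b\,\partial_3\psi-e_3\,(b\cdot\nabla\psi),\qquad\psi=x_3^2\zeta,\qquad\zeta\in C_c^\infty(\overline\Omega).$$
Then $\phi\in\operatorname{dom}A$ and $b\cdot\partial_3\phi=2|b|^2\zeta$ on $\partial\Omega$. Hence $b=0$.

Finally, take the data (4) with $\theta=h\varphi$, where $\varphi\in C_c^\infty(\Omega)$, $\int\varphi=1$ and $h>0$ is small. Theorem 1 applies, and (17) holds with $T=0$ uniformly in $h$. Both $\sup Y$ and $\|(u_0,d_0-e_3)\|_1$ are $O(h)$. The iteration of (18) therefore gives $Y(t)\le Ch(1+t)^{-3/4}$, with $C$ independent of $h$. So $\iint|v|^2=O(h^2)$, and
$$M=h\,e_1+O(h^2),\qquad b_1=h\int x_3\,\partial_3\varphi+O(h^2)=-h+O(h^2).$$
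Both are nonzero for small $h$. ∎
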